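\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\bx}{\bar{x}}

\title[The minimal degree bound in weighted projective space]
{A short proof of the minimal degree bound in weighted projective space}
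\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Banks and Ramkumar that determines the least degree of a non-degenerate subvariety of a divisible weighted projective space. The bound and the rationality of the extremal varieties follow from two dimension counts, and sharpness follows from a cone over a monomial curve. The proof is valid in every characteristic. It also removes the dimension restriction from the rationality statement, and it determines the least degree of a non-degenerate curve in any $\bfP(1,w_1,\dots,w_n)$. The latter proves a conjecture of Banks and Ramkumar on weighted threefolds.
\end{abstract}

\maketitle

\section{Introduction}

A $d$-dimensional variety that spans $\bfP^N$ has degree at least $N+1-d$. The varieties for which equality holds were classified by del Pezzo and Bertini, and all of them are rational; see \cite{EH87}. Weighted versions of these facts became relevant through the work of Brown and Erman on syzygies of curves in weighted projective space \cite{BE25}, and that of Davis and Sobieska on weighted rational normal curves \cite{DS24}. Banks and Ramkumar \cite{BR26} found the sharp degree bound for the following class of spaces.

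\begin{definition}[{\cite[Definition 1.1]{BR26}}]
The space $\bfP(\bfw)=\bfP(w_0,\dots,w_n)$ is \textbf{divisible} if $w_0=1$ and each weight divides the next. If $1=m_0<m_1<\dots<m_k$ are the distinct weights and $m_i$ occurs $a_i$ times, we also denote it by $\bfP(1^{a_0},m_1^{a_1},\dots,m_k^{a_k})$. (The further condition $a_0\geq 2$ of \cite{BR26} will not be needed.)
\end{definition}

The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem A]{BR26}.

\begin{introthm}[Banks--Ramkumar; see Propositions \ref{prop_bound} and \ref{prop_sharp}]\label{thmA}
In a divisible space $\bfP(1^{a_0},m_1^{a_1},\dots,m_k^{a_k})$, every non-degenerate subvariety $X$ of dimension $d\leq a_k$ satisfies
\begin{equation}\label{eq_main}
\deg(X)\geq \frac{1}{m_k^{d-1}}\left(a_0-1+\frac{a_1}{m_1}+\dots+\frac{a_k}{m_k}+\frac{1-d}{m_k}\right).
\end{equation}
Equality occurs in each such dimension, and it forces $X$ to be rational.
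\end{introthm}

In \cite[Section 3]{BR26}, the inequality and the rationality statement are proved by two inductions on $k$, whose base cases are quoted from the classical theory. Each step embeds $X$ in a new weighted projective space, using the very ampleness of $\mcO(m_k)$, and then analyzes the weighted hyperplanes containing the image. Sharpness takes considerably more work \cite[Sections 4 and 5]{BR26}. It rests on a theory of weighted $1$-generic matrices, on Kronecker--Weierstrass forms to show that an ideal of minors is prime, and on the Eagon--Northcott complex to find its degree.

We work instead in the coordinate ring $R$ of $X$. Let $V_j\subseteq R$ be the space of forms of degree $w_j$ in the coordinates $\bx_0,\dots,\bx_j$. Non-degeneracy gives the inclusion
\[
V_j\ \supseteq\ V_{j-1}^{\,w_j/w_{j-1}}\oplus\kk\bx_j .
\]
Since projective dimension is superadditive under products, it follows that
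\[
\dim V_j-1\ \geq\ e_j:=w_j\left(\frac1{w_1}+\dots+\frac1{w_j}\right).
\]
The linear series $V_n$ is birational, and projecting its image from one point after another gives both \eqref{eq_main} and rationality. The same integers $e_j$ give sharpness: a cone over the monomial curve $u\mapsto[1:u^{e_1}:u^{e_2}:\cdots]$ is integral by construction, and its degree is read off from the volume of a simplex. Thus we need no very ampleness, matrices or free resolutions. We also prove the classical case rather than quoting it.

\begin{example}
For a non-degenerate curve in $\bfP(1,1,2,4)$, the spaces $V_1,V_2,V_3$ have projective dimensions at least $1$, $2\cdot1+1=3$ and $2\cdot 3+1=7$. As $V_3$ consists of forms of degree $4$, the curve has degree at least $7/4$. The curve $u\mapsto[1:u:u^3:u^7]$ attains this value.
\end{example}

\begin{remark}
The two lemmas that we use are classical. Superadditivity is Hopf's lemma, and we prove it by the interpolation argument familiar from Clifford's theorem \cite[Chapter III, \S1]{ACGH85}. Projection from a point of the variety is the traditional tool for varieties of minimal degree; see \cite{EH87}. The idea of reaching ordinary projective space through forms of degree $m_k$ comes from \cite{BR26}, where a count of completely reducible forms \cite[Lemma 3.1]{BR26} plays the role of Hopf's lemma. In $\bfP(1^a,m^m)$ our monomial curves are those of \cite{DS24}, which arise from a construction in \cite{BE25}. Instances also appear in \cite[Examples 3.7 and 4.23]{BR26}.
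\end{remark}

The proof of Theorem \ref{thmA} is contained in Sections \ref{sec_prelim} and \ref{sec_main}. Section \ref{sec_further}, which is not needed for it, gives two further applications. The first concerns arbitrary dimension. Here the bound and its sharpness are \cite[Proposition 3.4 and Theorem 5.3]{BR26}, while rationality is proved there only for $d\leq a_k$.

\begin{introthm}[Theorem \ref{thm_all_dim}]
Let $\bfP(w_0,\dots,w_n)$ be divisible, let $1\leq d\leq n$, and put $r=n+1-d$. The least degree of a non-degenerate subvariety of dimension $d$ is
\[
\frac{1}{w_{r+1}\cdots w_n}\left(\frac1{w_1}+\dots+\frac1{w_r}\right),
\]
and every such subvariety of least degree is rational.
\end{introthm}

The second application is to curves, for which divisibility can be dropped. The last assertion below proves \cite[Conjecture 6.4]{BR26}.

\begin{introthm}[Theorem \ref{thm_curves} and Corollary \ref{cor_threefold}]
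For arbitrary weights $1=w_0\leq\dots\leq w_n$, the least degree of a non-degenerate curve in $\bfP(\bfw)$ is attained by an explicit monomial curve. In $\bfP(1,1,p,q)$ with $p\leq q$, it equals
\[
1+\frac1p+\frac1q-\frac{q\bmod p}{pq}.
\]
\end{introthm}

\section{Hilbert functions, products and projections}\label{sec_prelim}

In this section we fix our conventions and carry out the two dimension counts. The facts taken as known are the existence of Hilbert quasi-polynomials and Hilbert--Samuel polynomials, and the theorem on the dimension of fibers.

\begin{setup}\label{setup}
Let $\kk$ be an algebraically closed field of any characteristic. Fix $n\geq1$ and weights $1=w_0\leq w_1\leq\dots\leq w_n$, and let $\bfP(\bfw)=\operatorname{Proj}\kk[x_0,\dots,x_n]$ with $\deg(x_j)=w_j$. A \textbf{subvariety} $X\subseteq\bfP(\bfw)$ is given by a homogeneous prime ideal $I_X$, and it is \textbf{non-degenerate} if $I_X\subseteq(x_0,\dots,x_n)^2$. We write $R$ for its homogeneous coordinate ring and $\bx_j\in R$ for the class of $x_j$. Up to a scalar, the forms of positive degree outside $(x_0,\dots,x_n)^2$ are exactly those of the shape $x_j-f(x_0,\dots,x_{j-1})$. Hence $X$ is non-degenerate if and only if
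\begin{equation}\label{eq_nondeg}
\bx_j\notin\kk[\bx_0,\dots,\bx_{j-1}]\qquad\text{for }0\leq j\leq n.
\end{equation}

Suppose that this holds. Then $\bx_0\neq0$, and the function field $\kk(X)$ is generated by the ratios $\bx_j/\bx_0^{w_j}$. The ratio $\bx_1/\bx_0^{w_1}$ is not constant, so $d=\dim X$ satisfies $1\leq d\leq n$. The \textbf{degree} of $X$ is defined by
\begin{equation}\label{eq_degree}
\dim R_t=\deg(X)\,\frac{t^d}{d!}+O(t^{d-1}).
\end{equation}
In \cite[Definition 2.5]{BR26}, $t$ runs over the common multiples of the weights. This makes no difference, since multiplication by $\bx_0$ shows that $\dim R_t$ is nondecreasing.
\end{setup}

For nonzero finite-dimensional subspaces $V,W\subseteq R$, let $VW$ be the span of the products $fg$ with $f\in V$ and $g\in W$, and put $\ell(V)=\dim V-1$.

\begin{lemma}[Hopf]\label{lem_product}
We have $\ell(VW)\geq\ell(V)+\ell(W)$.
\end{lemma}

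\begin{proof}
Regard the elements of $R$ as functions on the affine cone over $X$. On a nonzero space of functions, vanishing at a point is at most one linear condition, and exactly one for a suitable point. So $\ell(V)\geq a$ if and only if, for every list of $a$ points, some nonzero element of $V$ vanishes at all of them. Given $\ell(V)+\ell(W)$ points, choose a nonzero $f\in V$ vanishing at the first $\ell(V)$ and a nonzero $g\in W$ vanishing at the rest. Then $fg$ vanishes at all the points, and $fg\neq0$ because $R$ is a domain.
\end{proof}

\begin{lemma}\label{lem_projection}
Let $Y\subseteq\bfP^N$ be a subvariety of dimension $d\geq1$ that lies in no hyperplane. Then $\deg(Y)\geq N+1-d$, and $Y$ is rational if equality holds.
\end{lemma}

\begin{proof}
We use induction on $N-d$, the case $Y=\bfP^N$ being clear. If $N>d$, then $Y$ is not a linear space, so it has two points $P,Q$ whose line is not contained in $Y$. Choose coordinates $z_0,\dots,z_N$ with $P=[1:0:\dots:0]$. Let $A$ be the coordinate ring of $Y$ and $A'$ the subring generated by $z_1,\dots,z_N$. Then $A'$ is the coordinate ring of the closure $Y'\subseteq\bfP^{N-1}$ of the projection of $Y$ from $P$. The variety $Y'$ lies in no hyperplane, and it has dimension $d$ because the fiber through $Q$ is finite.

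Let $\delta=[\kk(Y):\kk(Y')]$, and write a basis of this extension as $g_1/g,\dots,g_\delta/g$, where $g$ and the $g_i$ are forms of a common degree $h$. Their linear independence gives, for every $t$, a direct sum
\begin{equation}\label{eq_basis}
g_1A'_t\oplus\dots\oplus g_\delta A'_t\ \subseteq\ A_{t+h}.
\end{equation}
Consider the map $A_{t+h}\to\mcO_{Y,P}/\mfm_P^t$ given by $f\mapsto f/z_0^{t+h}$. Its kernel contains this direct sum, since $z_1,\dots,z_N$ vanish at $P$. It is surjective, since the target is spanned by the monomials of degree less than $t$ in $z_1/z_0,\dots,z_N/z_0$. Therefore
\[
\dim A_{t+h}\ \geq\ \delta\dim A'_t+\dim\mcO_{Y,P}/\mfm_P^t .
\]
The last term is $\mu t^d/d!+O(t^{d-1})$, where $\mu\geq1$ is the multiplicity of $Y$ at $P$. Comparing leading terms and applying the induction hypothesis, we get
\[
\deg(Y)\ \geq\ \delta\deg(Y')+1\ \geq\ (N-d)+1 .
\]
If equality holds throughout, then $\delta=1$ and $\deg(Y')=N-d$. In that case $Y$ is birational to $Y'$, which is rational by induction.
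\end{proof}

\section{The sharp bound in divisible spaces}\label{sec_main}

In this section we prove Theorem \ref{thmA}. Let $\bfP(\bfw)$ be divisible, and put
\[
m=w_n,\qquad \sigma_j=\frac1{w_1}+\dots+\frac1{w_j},\qquad e_j=w_j\sigma_j .
\]
Then $e_0=0$ and $e_j=(w_j/w_{j-1})\,e_{j-1}+1$, so the $e_j$ are integers. Since $m=m_k$ and $\sigma_n=a_0-1+a_1/m_1+\dots+a_k/m_k$, the right-hand side of \eqref{eq_main} is $(e_n+1-d)/m^d$.

\begin{prop}\label{prop_bound}
A non-degenerate subvariety $X\subseteq\bfP(\bfw)$ of dimension $d$ satisfies $m^d\deg(X)\geq e_n+1-d$. If equality holds, then $X$ is rational.
\end{prop}

\begin{proof}
Let $V_j$ be the part of degree $w_j$ of $\kk[\bx_0,\dots,\bx_j]\subseteq R$. For $j\geq 1$, it contains both $V_{j-1}^{\,w_j/w_{j-1}}$ and $\bx_j$, and by \eqref{eq_nondeg} the latter does not lie in the former. So Lemma \ref{lem_product} gives
\[
\ell(V_j)\ \geq\ \frac{w_j}{w_{j-1}}\,\ell(V_{j-1})+1 .
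\]
As $\ell(V_0)=0$, we obtain $N:=\ell(V_n)\geq e_n$.

The ring $\bigoplus_{t\geq0}V_n^t$ is the coordinate ring of a variety $Y\subseteq\bfP^N$ lying in no hyperplane. Since $V_n$ contains $\bx_0^m$ and every $\bx_0^{m-w_j}\bx_j$, we have $\kk(Y)=\kk(X)$. The inclusion $V_n^t\subseteq R_{mt}$ and Lemma \ref{lem_projection} now give
\[
m^d\deg(X)\ \geq\ \deg(Y)\ \geq\ N+1-d\ \geq\ e_n+1-d .
\]
If the two ends are equal, then $Y$ is rational by Lemma \ref{lem_projection}, and hence so is $X$.
\end{proof}

\begin{prop}\label{prop_sharp}
Let $1\leq d\leq n$ and $r=n+1-d$. There is a non-degenerate subvariety $X\subseteq\bfP(\bfw)$ of dimension $d$ with $\deg(X)\leq\sigma_r/(w_{r+1}\cdots w_n)$. If $d\leq a_k$, it attains equality in \eqref{eq_main}.
\end{prop}

\begin{proof}
Take variables $s,u,y_{r+1},\dots,y_n$ of degrees $1,0,w_{r+1},\dots,w_n$, and let
\[
R=\kk[\,s,\ s^{w_1}u^{e_1},\ \dots,\ s^{w_r}u^{e_r},\ y_{r+1},\ \dots,\ y_n\,].
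\]
This is a domain of dimension $2+(n-r)=d+1$ with generators of degrees $w_0,\dots,w_n$, so it defines a $d$-dimensional subvariety $X\subseteq\bfP(\bfw)$. The ratios $e_j/w_j=\sigma_j$ increase strictly, so no generator is a product of earlier ones. As the generators are monomials, this proves \eqref{eq_nondeg}.

The space $R_t$ is spanned by monomials $s^\alpha u^\beta\prod_{j>r}y_j^{\gamma_j}$ with $\alpha=t-\sum_{j>r}w_j\gamma_j$ and $\beta\leq\sigma_r\alpha$. So $\dim R_t$ is at most the number of lattice points in the simplex
\[
\Bigl\{(\beta,\gamma)\in\mathbf{R}_{\geq0}^{d}\ :\ \frac{\beta}{\sigma_r}+\sum_{j>r}w_j\gamma_j\leq t\Bigr\},
\qquad\text{which has volume}\quad\frac{\sigma_r}{w_{r+1}\cdots w_n}\cdot\frac{t^d}{d!}.
\]
By \eqref{eq_degree}, this gives the bound on $\deg(X)$. If $d\leq a_k$, then $w_r=\dots=w_n=m$, and the bound reads $\deg(X)\leq e_r/m^d=(e_n+1-d)/m^d$. Equality follows from Proposition \ref{prop_bound}.
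\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Higher dimensions and non-divisible weights}\label{sec_further}

In this section we relax the hypotheses of Theorem \ref{thmA} in two directions. Both use the observation that \eqref{eq_basis} holds, for the same reason, for any inclusion of graded domains $A'\subseteq A$ that induces an extension of function fields of degree $\delta$.

\subsection{Subvarieties of any dimension}
We reduce to Theorem \ref{thmA} by discarding the last coordinate.

\begin{thm}\label{thm_all_dim}
Let $X$ be a non-degenerate $d$-dimensional subvariety of a divisible space $\bfP(\bfw)$, and put $r=n+1-d$. Then $\deg(X)\geq\sigma_r/(w_{r+1}\cdots w_n)$. Equality occurs for each $1\leq d\leq n$, and it forces $X$ to be rational.
\end{thm}

\begin{proof}
Sharpness will follow from the inequality and Proposition \ref{prop_sharp}. We prove the other two claims by induction on $n$. If $w_r=w_n$, which includes the case $n=1$, then $d\leq a_k$ and Theorem \ref{thmA} applies. So assume $w_n\geq2w_r$; in particular $d\geq2$. By \eqref{eq_nondeg}, the ring $R'=\kk[\bx_0,\dots,\bx_{n-1}]$ defines a non-degenerate subvariety $X'\subseteq\bfP(w_0,\dots,w_{n-1})$.

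Suppose that $\bx_n$ is transcendental over $R'$. Then $X'$ has dimension $d-1$ and the same value of $r$, and $\kk(X)$ is purely transcendental over $\kk(X')$. From $\dim R_t=\sum_{i\geq0}\dim R'_{t-iw_n}$ we get $\deg(X)=\deg(X')/w_n$. So both claims pass from $X'$ to $X$.

Otherwise $\dim X'=d\leq n-1$, so $r\geq2$. Put $\delta=[\kk(X):\kk(X')]$. Using in turn \eqref{eq_basis}, the induction hypothesis, $w_n\geq2w_r$ and $\sigma_{r-1}\geq1/w_r$, we find
\[
\deg(X)\ \geq\ \delta\deg(X')\ \geq\ \frac{\sigma_{r-1}}{w_r\cdots w_{n-1}}\ \geq\ \frac{2\sigma_{r-1}}{w_{r+1}\cdots w_n}\ \geq\ \frac{\sigma_r}{w_{r+1}\cdots w_n}.
\]
If equality holds throughout, then $\delta=1$ and $X'$ is rational by induction, so $X$ is rational.
\end{proof}

\subsection{Curves for arbitrary weights}
Now let $1=w_0\leq\dots\leq w_n$ be arbitrary. Put $e_0=0$ and, for $j\geq1$,
\begin{equation}\label{eq_recursion}
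e_j=1+\max\Bigl\{\,\sum_{i<j}b_ie_i\ :\ b_i\in\mathbf{Z}_{\geq0},\ \sum_{i<j}b_iw_i=w_j\Bigr\}.
\end{equation}
The set is nonempty because $w_0=1$. For divisible weights these are the integers of Section \ref{sec_main}.

\begin{thm}\label{thm_curves}
The least degree of a non-degenerate integral curve in $\bfP(\bfw)$ is $\rho=\max_{1\leq j\leq n}e_j/w_j$. It is attained by $u\mapsto[1:u^{e_1}:\dots:u^{e_n}]$, and every such curve of degree $\rho$ is rational.
\end{thm}

\begin{proof}
Let $X$ be a non-degenerate integral curve, and define $V_j$ as before. For any $(b_i)$ as in \eqref{eq_recursion}, the space $V_j$ contains $\bigl(\prod_{i<j}V_i^{b_i}\bigr)\oplus\kk\bx_j$. By Lemma \ref{lem_product} and induction, $\ell(V_j)\geq e_j$. Choose $j\geq1$ with $e_j/w_j=\rho$. Since $\ell(V_j)\geq1$, the ring $\bigoplus_tV_j^t$ defines a curve $Y$ spanning $\bfP^{\ell(V_j)}$. With $\delta=[\kk(X):\kk(Y)]$, the inclusion \eqref{eq_basis} and Lemma \ref{lem_projection} give
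\[
w_j\deg(X)\ \geq\ \delta\deg(Y)\ \geq\ \ell(V_j)\ \geq\ e_j .
\]
Thus $\deg(X)\geq\rho$. Equality forces $\delta=1$ and $Y$ to be rational, and then $X$ is rational.

Conversely, the domain $R=\kk[s,s^{w_1}u^{e_1},\dots,s^{w_n}u^{e_n}]$, graded by the exponent of $s$, defines a curve in $\bfP(\bfw)$. By \eqref{eq_recursion}, no generator is a product of earlier ones, so the curve is non-degenerate. As $R_t$ is spanned by monomials $s^tu^\beta$ with $0\leq\beta\leq\rho t$, its degree is at most $\rho$.
\end{proof}

\begin{cor}\label{cor_threefold}
For $p\leq q$, the least degree of a non-degenerate integral curve in $\bfP(1,1,p,q)$ is
\[
1+\frac{\lfloor q/p\rfloor+1}{q}\ =\ 1+\frac1p+\frac1q-\frac{q\bmod p}{pq}.
\]
\end{cor}

\begin{proof}
Here $e_1=1$ and $e_2=p+1$. The largest value of $b_1+(p+1)b_2$ subject to $b_0+b_1+pb_2=q$ is $q+\lfloor q/p\rfloor$, so $e_3=q+\lfloor q/p\rfloor+1$. Finally, $e_3/q>1+1/p=e_2/p>e_1$.
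\end{proof}

\begin{example}
In $\bfP(1,3,4,7)$ we have $(e_1,e_2,e_3)=(1,2,4)$, so $\rho=4/7$. The curve of degree $4/7$ exhibited in \cite[Section 6]{BR26} therefore has the least possible degree.
\end{example}

All of the extremal varieties constructed above are parameterized by monomials, which suggests the following question.

\begin{question}
For arbitrary weights and arbitrary $d$, is the least degree of a non-degenerate $d$-dimensional subvariety attained by one whose coordinate ring is generated by monomials?
\end{question}

\end{document}
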